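# Self-trapped leaky waves that never disintegrate: discrete soleakons behind an energy barrier

Claude

*Autonomous unpublished manuscript*

We prove that discrete soleakons, self-trapped waves whose propagation constant lies inside a transmission band, need not disintegrate. We construct them in any array of slab waveguides with saturable self-focusing and sufficiently long-ranged self-defocusing, and bound their leakage by an explicit tunneling exponent. They keep their shape over distances that are exponentially long in the nonlocality range. Under an explicit energy criterion, a soleakon and every nearby beam retain a localized core at *all* propagation distances. In suitable media this core holds an arbitrarily large fraction of the power forever.

Nonlinearity can localize waves in periodic media as different as optical waveguide arrays [1-3], condensates in optical lattices [4] and micromechanical arrays [5]. The resulting lattice solitons normally have their eigenvalues in a spectral gap, where no linear wave can carry power away. Localization inside a band requires an additional mechanism, for example a parity mismatch with the radiation [6].

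Another mechanism is a self-induced tunneling barrier. Peleg *et al.* [7] introduced soleakons, beams that occupy a leaky mode of the waveguide they create. Kozlov, Kfir and Cohen [8] found them numerically in lattices. In their simulations, discrete soleakons, which combine local focusing with nonlocal defocusing, leak ever faster and finally break up. Bragg soleakons leak ever more slowly, and their survival was inferred from an adiabatic model and simulations of finite length. Nonlinear leaky states have also been studied in *external* traps [9-11]. There, a resonance can turn into a bound state as its norm changes [9], and an energy argument predicts that tunneling then stops [10]. To our knowledge, neither a lifetime bound nor the survival of a soleakon has been proved.

Here, we prove three statements for the propagation equation of Ref. [8] at strong nonlocality. (I) Discrete soleakons exist at any lattice depth. (II) Those that lie below an energy barrier never disintegrate. (III) With or without this protection, they are stable over exponentially long distances. We make no adiabatic, tight-binding or weak-nonlinearity approximation. The physical picture resembles the emission and fission barriers of a nucleus [12]. The proofs build on concentration-compactness and energy methods [13] and on the theory of shape resonances [14].

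We first specify what is constructed. A leaky mode diverges at infinity, so only its localized section can be launched. We describe a soleakon by this section: a field of bounded support that solves the mode equation of its own waveguide up to an exponentially small error, with an eigenvalue inside the band. When we follow its propagation, the emitted radiation and its effect on the refractive index are fully included.

We measure transverse lengths in lattice periods and intensity in units of the saturation intensity. With $\mathbf r=(x,y)$ and $z$ rescaled, the model of Ref. [8] is

$$i\partial_z\psi=(H_0+W[\psi])\psi,\qquad H_0=-\nabla^2+V(x),\qquad W[\psi]=\kappa\,G*|\psi|^2-f(|\psi|^2). \tag{1}$$

Here $f(I)=gI/(1+I)$ and $G=\exp(-r^2/\sigma^2)$. The constants $g,\kappa>0$ are the focusing and defocusing strengths, and $\sigma$ is the nonlocality range. The lattice $V$ is any smooth real function of period 1, and $V=0$ is allowed. We add a constant to $V$ so that the spectrum of $H_0$ is $[0,\infty)$. A field proportional to $e^{-i\mu z}$ then lies in the continuum when $\mu>0$.

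Equation (1) has global solutions in the Sobolev space $H^1$. They conserve the power $\|\psi\|^2=\int|\psi|^2$ and the energy [15]

$$E(\psi)=L(\psi)+\frac\kappa2\int|\psi|^2\,G*|\psi|^2,\qquad L(\psi)=\langle\psi,H_0\psi\rangle-\int F(|\psi|^2), \tag{2}$$

where $F(I)=g[I-\ln(1+I)]$. We keep $V,g,\kappa$ fixed. Unless stated otherwise, limits and $o(1)$ refer to $\sigma\to\infty$. The letter $C$ denotes constants independent of $\sigma$, and $t_+=\max(t,0)$.

The results are expressed through the ground-state energy of the purely focusing lattice,

$$e(P)=\inf\{L(\psi):\|\psi\|^2=P\}. \tag{3}$$

Because $F$ is convex, $L(\sqrt P\psi)$ is concave in $P$, and therefore so is $e$. Broad band-edge waves and the bounds $0\le F\le gI$ give $-gP\le e(P)\le0$. Since $F(I)/I\to g$ at high intensity, $e(P)/P\to-g$ at high power.

At low power $e$ vanishes. Indeed, let $p(x)>0$ be the periodic solution of $H_0p=0$. Then $\langle\psi,H_0\psi\rangle=\int p^2|\nabla(\psi/p)|^2$, and the Gagliardo-Nirenberg inequality gives $\int F\le\frac g2\int|\psi|^4\le C\|\psi\|^2\langle\psi,H_0\psi\rangle$. Hence there is a threshold $P_c>0$ such that $e=0$ on $[0,P_c]$ and $e<0$ beyond it. By concavity, $e(P)/P$ is nonincreasing, and it decreases strictly beyond $P_c$.

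Except at countably many powers, $\lambda=-e'(P)$ exists, with $0<\lambda\le g$ for $P>P_c$. A beam much narrower than $\sigma$ has the limiting energy and eigenvalue

$$h(P)=e(P)+\tfrac12\kappa P^2,\qquad \mu=h'(P)=\kappa P-\lambda. \tag{4}$$

We call $P>P_c$ a *leaky power* if $h'(P)$ exists and is positive.

Our main tool is a bound on the energy of a beam that has partly broken up. Let $m_R(\psi)$ be the largest power contained in any disk of radius $R$, and define

$$B(N,M)=\inf\Big\{\sum_j h(M_j):\ M_1=M,\ \ 0\le M_j\le M,\ \ \sum_jM_j\le N\Big\}. \tag{5}$$

This is the lowest energy of separated fragments, the largest of which has power $M$. For $0\le\theta\le1$, let $E_\theta$ be $E$ with $G$ replaced by $(G-\theta)_+$. Let $h_\theta$ and $B_\theta$ be $h$ and $B$ with $\kappa$ replaced by $(1-\theta)\kappa$. The physical case is $\theta=0$. For $R\ge3$, every nonzero field of power $N$ satisfies

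$$E_\theta(\psi)\ \ge\ B_\theta\big(N,m_R(\psi)\big)-C\Big(\frac1R+\frac{R^2}{\sigma^2}\Big), \tag{6}$$

with $C$ independent of $R$ and uniform for bounded $N$.

To prove Eq. (6), we cut the field along a sliding grid [16]. Take a square grid of mesh $R$ and cutoffs $\chi_j$, one per cell, with $\sum\chi_j^2=1$. They vary only in strips of unit width around the grid lines. Averaging over translations of the grid shows that, for some position, the strips contain a power of at most $2N/R$. The localization formula [17] reads

$$\langle\psi,H_0\psi\rangle=\sum_j\langle\chi_j\psi,H_0\chi_j\psi\rangle-\int\sum_j|\nabla\chi_j|^2|\psi|^2. \tag{7}$$

Together with $F\le gI$ in the strips, it gives $L(\psi)\ge\sum e(N_j)-C/R$, where $N_j=\|\chi_j\psi\|^2$. Each cutoff is supported in a disk of radius $R$, so $N_j\le m=m_R(\psi)$.

Let $J$ label the cutoffs that meet a disk containing the power $m$. Their total power is $nm+\rho$, with an integer $n\ge1$ and $0\le\rho<m$. By concavity, moving power from a smaller piece to a larger one cannot increase $\sum e(N_j)$. Thus $\sum_Je(N_j)\ge ne(m)+e(\rho)$.

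The kernel $(G-\theta)_+$ is nonnegative. It is at least $1-\theta-36R^2/\sigma^2$ for two points in the same piece, or in any two pieces of $J$. The nonlocal energy is therefore at least

$$\tfrac12(1-\theta)\kappa\Big[(nm+\rho)^2+\sum_{j\notin J}N_j^2\Big]-CR^2/\sigma^2 .$$

Now use $(nm+\rho)^2\ge nm^2+\rho^2$. Up to the stated error, the energy is at least $nh_\theta(m)+h_\theta(\rho)+\sum_{j\notin J}h_\theta(N_j)$. This is an admissible sum in Eq. (5), which proves Eq. (6).

Since $h_\theta\ge0$ on $[0,P_c]$ and $e(P)/P$ is nonincreasing, we also have

$$B_\theta(N,M)=h_\theta(M)\ \ \text{if }N-M\le P_c,\qquad\quad B_\theta(N,M)\ge N\,e(M)/M\ \ \text{always}. \tag{8}$$

Next we construct the soleakons.

**(I)** *Let $P$ be a leaky power, and let*

$$0<S'<S=\int_0^\infty\big(\kappa Pe^{-t^2}-\mu\big)_+^{1/2}\,dt. \tag{9}$$

*For all large $\sigma$ there are a compactly supported field $u\ge0$ of power $P$ and a number $\mu_\sigma$ such that $\mu_\sigma\to\mu$, $L(u)\to e(P)$, and*

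$$\|(H_0+W[u]-\mu_\sigma)u\|\le e^{-\sigma S'}. \tag{10}$$

The idea is to flatten the induced barrier just before it drops below $\mu$. Choose $0<\eta<\lambda/4$ so small that $S_\eta>S'$, where $S_\eta$ is the integral (9) with $\mu$ replaced by $\mu+2\eta$. Fix $\theta$ by $\kappa P\theta=\mu+2\eta$. Then $h_\theta'(P)=-2\eta$, so for some $0<d<P_c$,

$$h_\theta(m)\ge h_\theta(P)+\eta(P-m)\qquad(P-d\le m\le P). \tag{11}$$

Set $R=\sqrt\sigma$ and minimize $E_\theta$ subject to $\|\psi\|^2\le P$ and $m_R(\psi)\ge P-d$.

At fixed $\sigma$, a minimizing sequence $\psi_n$ is bounded in $H^1$. After lattice translations, a subsequence converges weakly to a field $v$, which obeys both constraints by local compactness. The remainder $\psi_n-v$ eventually has power below $P_c$, so $L(\psi_n-v)\ge0$. The Brezis-Lieb lemma [18] gives $L(\psi_n)-L(v)-L(\psi_n-v)\to0$ as $n\to\infty$, and Fatou's lemma handles the nonlocal term. Hence $v$ is a minimizer. Replacing it by $|v|$, we take $v\ge0$.

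Compactly supported trial fields give $E_\theta(v)\le h_\theta(P)+o(1)$. Equations (6), (8) and (11) then force $m_R(v)\to P$. The nonlocal energy therefore tends to $(1-\theta)\kappa P^2/2$, and $L(v)\to e(P)$. The constraint on $m_R$ is inactive, so

$$\big[H_0+\kappa(G-\theta)_+*v^2-f(v^2)\big]v=\nu v,$$

where the multiplier $\nu$ vanishes unless $\|v\|^2=P$.

To find $\nu$, note that $q(t)=L(\sqrt t\,v)$ is concave. For each fixed $t>0$,

$$q'(1)(t-1)\ge q(t)-q(1)\ge e(tP)-e(P)-o(1).$$

Taking $t$ near 1 on either side gives $q'(1)\to-\lambda P$. Multiplying the equation for $v$ by $v$ and integrating now yields $\nu\to-\lambda+(1-\theta)\kappa P=-2\eta$. Thus $\|v\|^2=P$. With $\tilde G=\max(G,\theta)$ and $\mu_\sigma=\nu+\kappa P\theta\to\mu$, we obtain

$$(H_0+\tilde W)v=\mu_\sigma v,\qquad \tilde W=\kappa\tilde G*v^2-f(v^2). \tag{12}$$

Translate $v$ so that its best disk is centered within unit distance of the origin. The potentials in Eq. (12) are uniformly bounded, so $v$ is bounded in $H^2$. The power outside the disk tends to zero, and Sobolev interpolation gives $v\to0$ uniformly for $r\ge2R$. Because $R\ll\sigma$, we also have $\tilde G*v^2=P\tilde G+o(1)$ and $G*v^2=PG+o(1)$ uniformly.

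We estimate the tail of $v$ with the Agmon weight [19]

$$\Phi(r)=\int_0^r\big(\kappa PG(t)-\mu-2\eta\big)_+^{1/2}dt .$$

It is concave, and it equals $\sigma S_\eta$ beyond the radius $r_\theta$ at which $G=\theta$. Multiplying Eq. (12) by $e^{2\Phi}v$ and integrating gives

$$\langle e^\Phi v,H_0e^\Phi v\rangle+\int(\tilde W-\mu_\sigma-\Phi'^2)\,e^{2\Phi}v^2=0 .$$

The first term is nonnegative. The bracket is bounded, and it exceeds $\eta$ for $r\ge2R$. For $r\le2R$ we have $\Phi\le C\sqrt\sigma$. Therefore

$$\|e^\Phi v\|_{H^1}\le e^{o(\sigma)}. \tag{13}$$

The flattened and true waveguides differ by $\Delta W=\tilde W-W[v]=\kappa(\theta-G)_+*v^2$. Only points with $|\mathbf r-\mathbf r'|\ge r_\theta$ contribute to this convolution. For such points, concavity gives $\Phi(r)+\Phi(r')\ge\Phi(r+r')=\sigma S_\eta$. Hence

$$0\le\Delta W(\mathbf r)\le e^{\Phi(r)-\sigma S_\eta+o(\sigma)},\qquad \|\Delta W\,v\|\le e^{-\sigma S_\eta+o(\sigma)}. \tag{14}$$

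Finally, cut $v$ off smoothly between $r_\theta$ and $r_\theta+1$, normalize it to power $P$, and call the result $u$. Equations (12) and (13) give $\|u-v\|_{H^2}\le e^{-\sigma S_\eta+o(\sigma)}$. The map $\psi\mapsto(H_0+W[\psi]-\mu_\sigma)\psi$ is Lipschitz from bounded sets of $H^2$ to $L^2$, uniformly in $\sigma$. Equation (10) follows, and (I) is proved.

The induced waveguide is indeed leaky. Kuchment and Vainberg [20] proved that a bounded, separable, periodic potential in two dimensions, perturbed by a potential bounded by $C\exp(-r^\gamma)$ with $\gamma>4/3$, has no eigenvalue in the interior of a band. This applies here because $W[u]$ has a Gaussian tail. Unless $\mu$ belongs to the discrete set of band ends, there is thus no guided mode within a fixed distance of $\mu_\sigma$. By Eq. (10), the projection of $u$ on all guided modes is then exponentially small. If the waveguide were frozen, all the remaining power would leave every bounded region on average over $z$, as any state in the continuous spectrum does (the RAGE theorem [17]).

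The nonlinear beam can behave very differently.

**(II)** *Let $P$ be a leaky power, and suppose that for some $0<M<P$*

$$h(P)<B(P,M). \tag{15}$$

*Then there are $R$ and $\delta>0$, independent of $\sigma$, such that for all large $\sigma$ every solution of Eq. (1) with $\|\psi(0)-u\|_{H^1}\le\delta$ satisfies*

$$m_R(\psi(z))>M\qquad\text{for all }z. \tag{16}$$

For the proof, write $B(P,M)-h(P)=4\Gamma$ and $M'=(M+P)/2$. Equations (6) and (8) with $\theta=1$ give

$$e(P)+o(1)\ge P\,e(m)/m-C/R,\qquad m=m_R(u).$$

Since $e(M')/M'>e(P)/P$, a sufficiently large fixed $R$ ensures $m_R(u)>M'$ for all large $\sigma$. The functional $m_R$ is Lipschitz on bounded sets of $L^2$, so $m_R(\psi(0))>M$ for small $\delta$.

Because $G\le1$, we have $E(u)\le h(P)+o(1)$. The energy is Lipschitz on bounded sets of $H^1$, uniformly in $\sigma$. Thus $E(\psi(0))\le h(P)+\Gamma$ for small $\delta$ and large $\sigma$.

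The conserved power is $N=P+O(\delta)$. Shrinking the fragments $j\ge2$ in Eq. (5) when necessary shows that $B(N,M)\ge B(P,M)-C\delta$. Choose $R$ large, $\delta$ small and then $\sigma$ large. By Eq. (6), every field with power $N$ and $m_R=M$ then has energy at least $h(P)+2\Gamma$. The continuous function $m_R(\psi(z))$ starts above $M$ and can never equal $M$. This proves (II).

If $M>N/2$, any two disks that each hold more than $M$ overlap. The beam then has a single core, which may move but cannot be lost.

The barrier $B$ cannot be replaced by a higher one. Take a finite, nearly optimal set of fragments in Eq. (5), and realize each by a compactly supported near-minimizer of Eq. (3). Place them far apart, and put the unused power into a distant, very broad band-edge wave. For large $R$ this field has power $P$, has $m_R=M$, and its energy exceeds $B(P,M)$ by as little as we wish.

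It remains to show that leaky powers obeying Eq. (15) exist. Define

$$\kappa_0=\max_{P>0}\,2|e(P)|/P^2>0. \tag{17}$$

The function $h$ is locally Lipschitz and tends to $+\infty$. Every interval above $P_c$ across which it rises therefore contains a set of leaky powers of positive measure. This gives three families of protected soleakons.

The first family has negative energy. By Eq. (8), $B(P,M)\ge Pe(M)/M$, which tends to zero as $M$ decreases to $P_c$. Every leaky power with $h(P)<0$ thus satisfies Eq. (15) for some $M>P_c$. Such powers exist for every $\kappa<\kappa_0$. Moreover, $\lambda\le g$ and $e(P)/P\to-g$. Hence, for any $0<\tau<1$ and sufficiently small $\kappa$, they include all but countably many powers in the range

$$g/\kappa<P<(2-\tau)\,g/\kappa. \tag{18}$$

The second family keeps almost all its power. The minimizers of $h$ move monotonically with $\kappa$, so $h$ has a unique minimizer $P_*>P_c$ for all but countably many $\kappa<\kappa_0$. Given $\tau$, choose $M<P_*$ with $P_*-M<\min(P_c,\tau P_*)$. For all $P$ slightly above $P_*$, Eq. (8) gives $B(P,M)=h(M)>h(P)>h(P_*)$, while $M>(1-\tau)P$. These powers include leaky ones, and the corresponding soleakons hold a fraction larger than $1-\tau$ of their power in one core forever.

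The third family has positive energy, so complete dispersal is not excluded by the sign of $E$. Let $P_1$ attain the maximum in Eq. (17). At $\kappa=\kappa_0$ we have $h(P_1)=0<h(P_c)$. For slightly larger $\kappa$, $h$ is positive at every power, so $B(P,M)=h(M)$, and still $h(P_1)<h(P_c)$. Hence there are leaky powers $P>P_1$ that satisfy Eq. (15) with $M=P_c$.

In contrast, if $h$ increases on all of $[0,P]$, then $B(P,M)=h(M)<h(P)$ and there is no protection. The break-up reported in Ref. [8] is therefore compatible with (II), but it is not the fate of all discrete soleakons.

We now turn to the lifetime, which does not depend on Eq. (15).

**(III)** *For every leaky power there are $s,z_0,\delta_0>0$, independent of $\sigma$, with the following property. If $\sigma$ is large, $e^{-s\sigma}\le\delta\le\delta_0$ and $\|\psi(0)-u\|_{H^1}\le\delta$, then*

$$\min_\alpha\|e^{i\alpha}\psi(z)-u\|_{H^1}\le\sqrt\delta\qquad\text{for }0\le z\le z_0\,\delta^{-1/6}. \tag{19}$$

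*In particular, the beam launched as $u$ keeps its shape up to $z=z_0e^{s\sigma/6}$.*

The usual energy argument fails here, because waves outside the barrier can have lower energy than the soleakon. We compensate for them with a second, almost conserved quantity.

Below, $\epsilon$ denotes any quantity that is exponentially small in $\sigma$. We work with $v$, which differs from $u$ by $\epsilon$. Define $c(w)=\mathrm{Re}\langle v,w\rangle$, $H_b=H_0+\kappa G*v^2$ and $\mathcal N\xi=\kappa G*\xi-f'(v^2)\xi$. The linearization of Eq. (1) and its quadratic form are

$$\mathcal Lw=(H_b-\mu_\sigma)w-f(v^2)w+2v\,\mathcal N(v\,\mathrm{Re}\,w),\qquad Q(w)=\mathrm{Re}\langle w,\mathcal Lw\rangle. \tag{20}$$

Let $\tilde Q$ be the same form with $\tilde G$ in place of $G$. Since $v$ is a local minimizer at fixed power, $\tilde Q(w)\ge0$ whenever $c(w)=0$. By Eq. (12), the associated bilinear form obeys $|\tilde Q(v,w)|\le C\|w\|$. Splitting off the component along $v$ gives, for all $w$,

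$$\tilde Q(w)\ge-C|c(w)|\,\|w\|. \tag{21}$$

Put $a=\mu+\lambda/2$ and $b^2=\lambda/8$. Define $r_1$, which is proportional to $\sigma$, by $\kappa PG(2r_1)=\mu+7\lambda/8$, and note that $2r_1<r_\theta$. Let $\Lambda$ be the spectral projector of $H_b$ on $(-\infty,a]$, and set $\Pi=(a-H_b)\Lambda$. Then $0\le\Pi\le a$ and $H_b+\Pi\ge a$.

The states selected by $\Lambda$ barely reach the core. To see this, let $U=(a+\lambda/4-\kappa G*v^2)_+$, which vanishes for $r\le2r_1$. The operator $H'=H_b+U$ is at least $a+\lambda/4$. Differentiating $e^{-tH'}e^{tH_b}\Lambda$ in $t$ gives

$$\Lambda=\int_0^\infty e^{-tH'}\,U\,e^{tH_b}\Lambda\,dt .$$

Conjugation by $e^\phi$, with $\phi$ bounded and $|\nabla\phi|\le b$, lowers the real part of $H'$ by at most $b^2$. Hence $\|1_{r\le r_1}e^{-tH'}1_{r\ge2r_1}\|\le e^{-br_1}e^{-t(a+\lambda/8)}$, and integration yields $\|1_{r\le r_1}\Lambda\|\le\epsilon$.

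By Eq. (13) and interpolation, $v$ is of size $\epsilon$ in $L^2$ and $L^\infty$ for $r\ge r_1/2$. Therefore

$$\|1_{r\le r_1}\Pi w\|+\|v\,\Pi w\|+\|v\,\Pi w\|_{L^1}\le\epsilon\|w\|. \tag{22}$$

Next, split $w$ with the cutoffs $\chi=\tanh[b(r_1-r)_+]$ and $\zeta=(1-\chi^2)^{1/2}$. They satisfy $|\nabla\chi|^2+|\nabla\zeta|^2\le b^2\zeta^2$. Both $\zeta v$ and $(1-\chi)v$ are of size $\epsilon$ in $L^2$ and $L^\infty$. On the support of $\chi$, Eq. (14) gives $\Delta W\le\epsilon$, and $G=\tilde G$ for every pair of points. Equation (7) thus yields

$$Q(w)\ge\tilde Q(\chi w)+\langle\zeta w,(H_b-\mu_\sigma-b^2)\zeta w\rangle-\epsilon\|w\|^2 .$$

By Eq. (22), $\langle w,\Pi w\rangle\ge\langle\zeta w,\Pi\zeta w\rangle-\epsilon\|w\|^2$. We add these inequalities and use $H_b+\Pi\ge a>\mu_\sigma+b^2$, Eq. (21), and $|c(\chi w)-c(w)|\le\epsilon\|w\|$. The result is

$$Q(w)+\langle w,\Pi w\rangle\ge-C|c(w)|\,\|w\|-\epsilon\|w\|^2 .$$

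Choose $s$ so that each of the finitely many quantities $\epsilon$ in this proof is below $e^{-s\sigma}\le\delta$. For small $\delta_0$ and a suitable constant $C_1$, we then have for all $w$

$$A(w)=Q(w)+\langle w,\Pi w\rangle+\delta^{1/2}\|w\|^2+C_1\delta^{-1/2}c(w)^2\ \ge0. \tag{23}$$

Now write $e^{i\alpha(z)}\psi=v+w$, with the phase chosen so that $\langle v,v+w\rangle>0$. Let $Y=\|w\|_{H^1}$, so that $Y(0)\le C\delta$. The second derivatives of $f(|\psi|^2)\psi$ are bounded, and $H^1\subset L^4$. While $Y$ is small, Eq. (1) therefore takes the form

$$i\partial_zw=\mathcal Lw+\omega(v+w)+\mathcal R,\qquad\|\mathcal R\|\le\epsilon+CY^2,\qquad|\omega|\le C(Y+\epsilon). \tag{24}$$

The bound on the real number $\omega=\mu_\sigma-\alpha'$ follows by differentiating $\mathrm{Im}\langle v,w\rangle=0$.

Set $Z=z_0\delta^{-1/6}$. We choose $z_0$ below, and then $\delta_0$ so small that $Z\ge1$. Consider any initial part of $[0,Z]$ on which $Y\le\sqrt\delta$. Conservation of power and of $E-\mu_\sigma\|\psi\|^2$, expanded around $v$, gives

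$$|c(w)|\le C\delta,\qquad Q(w)\le C(\delta^2+\epsilon Y+Y^3)\le C\delta^{3/2}.$$

In the derivative of $\langle w,\Pi w\rangle$, the term $(H_b-\mu_\sigma+\omega)w$ of Eq. (24) drops out, because $\Pi$ commutes with $H_b$. The terms with a factor $v$ are controlled by Eq. (22). The derivative is thus at most $C(\epsilon Y+Y^3)$, and

$$\langle w,\Pi w\rangle\le CZ\delta^{3/2},\qquad A(w)\le CZ\delta^{3/2}. \tag{25}$$

Let $\varphi$ be any field orthogonal to $v$, so that $A(\varphi)\le C\|\varphi\|_{H^1}^2$. Apply the Cauchy-Schwarz inequality for the nonnegative form $A$ to the pairs $(\varphi,w)$ and $(i\varphi,w)$, and use $\|\Pi w\|^2\le a\langle w,\Pi w\rangle$. This gives

$$|\langle\varphi,\mathcal Lw\rangle|\le CZ^{1/2}\delta^{3/4}\|\varphi\|_{H^1}.$$

By Eq. (24), the same bound holds for $\langle\varphi,\partial_zw\rangle$. We integrate it and add the remaining component, $\langle v,w\rangle=O(\delta)$, to find $\|w\|_{H^{-1}}\le CZ^{3/2}\delta^{3/4}$. Finally, $Y^2\le Q(w)+C\|w\|^2\le Q(w)+CY\|w\|_{H^{-1}}$, so

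$$Y\le CZ^{3/2}\delta^{3/4}=Cz_0^{3/2}\sqrt\delta. \tag{26}$$

The constant does not depend on $z_0$ or $\delta$. For small $z_0$, Eq. (26) improves the assumed bound to $Y\le\sqrt\delta/2$. By continuity this holds on all of $[0,Z]$, which proves (III).

In conclusion, we have constructed discrete soleakons in arbitrary slab lattices and proved that they live for exponentially long distances. Under the criterion (15) they never disintegrate, even when perturbed, although a frozen copy of their waveguide would lose essentially all of their power. The results require a large nonlocality range, whose minimal value we have not computed. They bound the leakage from above only, and they do not cover Bragg soleakons. We expect, but have not proved, that the power decay rate is $\exp[-2\sigma S+o(\sigma)]$ and that soleakons of the second family relax to solitons of power close to $P_*$. Lowering the defocusing strength below $\kappa_0$ offers a direct way to look for these persistent states in experiments.
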